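# A short construction of PI manifolds of non-integer dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson-Bique and Le Donne constructed Ahlfors $Q$-regular metrics on $\mathbb R^d$ that support a Poincaré inequality and have analytic dimension 2, for $d\ge3$ and $d<Q\le\frac{d(d-1)+2}{2}$. We give a short, elementary proof of their theorem in full. It rests on one formula from linear control theory, together with rescaling. The same argument gives their companion theorem for larger $Q$. For $d\ge4$ it also removes the upper bound on $Q$.

## 1. Introduction

### Definitions

Write $\operatorname{avg}_E u$, or $u_E$, for the mean of $u$ over $E$. In a metric space with metric $\rho$, put
$$\operatorname{Lip}u(p)=\limsup_{q\to p}\frac{|u(q)-u(p)|}{\rho(p,q)}.$$
We use the following terms, as in [EL]. The inequalities are required for all balls $B=B(p,r)$, with uniform constants.

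- A measure $\mu$ is *doubling* if $0<\mu(2B)\le C\mu(B)<\infty$, and *Ahlfors $Q$-regular* if $\mu(B)\asymp r^Q$.
- The space is *linearly locally contractible* (LLC) if $B$ contracts to a point within $\Lambda B$.
- The *Poincaré inequality* is $\operatorname{avg}_B|u-u_B|\le Cr\operatorname{avg}_{\Lambda B}\operatorname{Lip}u$ for all Lipschitz $u$. A doubling space satisfying it is a *PI space*.
- A Lipschitz map $\pi$ into $\mathbb R^n$ is a *chart* on a set $U$ if, for every Lipschitz $u$ and almost every $p\in U$, there is a unique linear $\ell$ with $\operatorname{Lip}(u-\ell\circ\pi)(p)=0$. The *analytic dimension* is the supremum of $n$ over a countable atlas of charts. In particular, it is 2 if there is a global chart into $\mathbb R^2$.
- A class of pointed metric measure spaces is *invariant under scalings and changes of basepoint* if, with $(M,\rho,\mu,p)$, it contains every $(M,\rho/r,\mu/\mu(B(q,r)),q)$.

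### Known results

Bourdon–Pajot [BP] and Laakso [La] found Ahlfors regular PI spaces of non-integer dimension. Their spaces are not manifolds. Kleiner and Schioppa [KS, Question 1.3] asked which dimensions occur for PI spaces that, together with their rescaled limits, are homeomorphic to $\mathbb R^d$. The best known results are the following two theorems of Eriksson-Bique and Le Donne. The first is their main theorem.

**Theorem A** ([EL, Theorem 1.2]). *Let $d\ge3$ and $d<Q\le\frac{d(d-1)+2}{2}$. There is a nonempty class $\mathcal F$ of pointed metric measure spaces, each isomorphic to some $(\mathbb R^d,\rho,\mu,0)$, such that:*

1. *$\rho$ is complete, geodesic and LLC, and induces the standard topology;*
2. *$\mu$ is a multiple of Lebesgue measure;*
3. *$\mu$ is Ahlfors $Q$-regular;*
4. *the analytic dimension is 2;*
5. *the Poincaré inequality holds;*
6. *$\mathcal F$ is invariant under scalings and changes of basepoint;*
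7. *$\mathcal F$ is compact for pointed measured Gromov–Hausdorff convergence.*

**Theorem B** ([EL, Theorem 1.4]). *Let $d\ge3$ and $Q>\frac{d(d-1)+2}{2}$. There is a doubling space $(\mathbb R^d,\rho,\mu)$ satisfying items 1, 2, 4 and 5, all of whose weak tangents are homeomorphic to $\mathbb R^d$. Every set of positive measure has Hausdorff dimension at least $Q$, and some set of full measure has dimension $Q$.*

### What is new

Our main contribution is a simpler proof of Theorem A, contained in Sections 2 and 3. The only earlier proof I know is that of [EL]. The two compare as follows.

| Step | In [EL] | Here |
|---|---|---|
| Size of balls | Zigzag paths, quantitative inversion of Vandermonde matrices, a ball–box theorem | The steering formula (2), at unit scale |
| Poincaré inequality | The Lanconelli–Morbidelli theorem extended to continuous fields, and further Vandermonde estimates | The same formula and Fubini's theorem |
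| Analytic dimension | Cheeger's theorem, Bate's theory of curve fragments, and a proof that rectifiable curves are horizontal | The Poincaré inequality at a Lebesgue point |
| Convergence of metrics | Two separate bounds, one by weak-* semicontinuity of length | One symmetric estimate |
| The rough coefficient | Fourier analysis of a Weierstrass function | One dominant term of a sawtooth series |

Section 4 is not needed for Theorem A. It deduces Theorem B and the following new result from the same criterion.

**Theorem C.** *If $d\ge4$, then Theorem A holds for every $Q>d$.*

For $d\ge4$ this answers the question of Kleiner and Schioppa on Ahlfors regular dimensions, in the form recorded in [EM, Question 1.2]. We do not settle that question for $d=2$, or for $d=3$ and $Q>4$.

### Credit and tools

The spaces in Theorems A and B are those of [EL], apart from the choice of coefficient function. The affine rescaling, the use of translations on slices to preserve volume, and the comparison of curves with the same controls also appear there. Formula (2) is Kalman's controllability Gramian [Ka]. Proving Poincaré inequalities by averaging over curves is classical; see [Se], and [ADG+] for curves obtained from a control problem. Step 4 follows the usual proof that Sobolev functions are differentiable [EG, Chapter 6]. The sawtooth series is of the classical Takagi–Knopp type.

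Besides basic real analysis, the proof of Theorem A uses two textbook facts.

- A length space whose closed bounded sets are compact is complete and geodesic [BBI, §2.5].
- For a doubling measure and a locally integrable $h$, almost every $p$ is a Lebesgue point: $\operatorname{avg}_{B(p,r)}|h-h(p)|\to0$ as $r\to0$ [He, Chapters 1–2].

## 2. A criterion

Put $m=d-2$. Write points of $\mathbb R^d$ as $p=(x,y)$, with $x\in\mathbb R$ and $y=(y_0,\dots,y_m)\in\mathbb R^{m+1}$. Let $\lambda$ be Lebesgue measure. Intervals are compact and have positive length.

A *profile* is a continuous map $v=(v_0,\dots,v_m):\mathbb R\to\mathbb R^{m+1}$ with $v_0\equiv1$. It defines the vector fields
$$X=\partial_x,\qquad Y=v(x)\cdot\nabla_y .$$
An absolutely continuous curve is *$v$-horizontal* if $\dot x=a$ and $\dot y=b\,v(x)$ almost everywhere, for integrable *controls* $a,b$. Its *cost* is $\int\sqrt{a^2+b^2}$. Let $\rho_v(p,q)$ be the infimal cost of such a curve from $p$ to $q$, and let $B_v$ denote open balls for $\rho_v$.

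Three facts are immediate. Translations in $y$ preserve $\rho_v$. The map $\pi(x,y)=(x,y_0)$ is 1-Lipschitz. The flow lines $t\mapsto(x+t,y)$ of $X$ and $t\mapsto(x,y+tv(x))$ of $Y$ are horizontal with unit speed.

**Proposition.** *Let $\mathcal V$ be a nonempty set of profiles such that:*

- **(V1)** *$\mathcal V$ is compact for locally uniform convergence;*
- **(V2)** *$v(I)$ spans $\mathbb R^{m+1}$ for every $v\in\mathcal V$ and every interval $I$;*
- **(V3)** *for all $v\in\mathcal V$, $x\in\mathbb R$ and $r>0$ there are $\tilde v\in\mathcal V$ and an invertible matrix $A$ with $v(x+rt)=A\tilde v(t)$ for all $t$.*

*Let $\mathcal F$ be the class of spaces isomorphic to some*
$$M_v=\big(\mathbb R^d,\ \rho_v,\ \lambda/\lambda(B_v(0,1)),\ 0\big),\qquad v\in\mathcal V.$$
*Then $\mathcal F$ has every property in Theorem A except possibly item 3. Moreover, $\lambda$ is doubling, and with $A$ as in (V3),*
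$$\lambda\big(B_v((x,y),r)\big)\asymp r^d\,|\det A|. \tag{1}$$

**Proof.** Constants depend only on $\mathcal V$ and on the indicated parameters.

**The steering formula.** For $I=[x,x+\delta]$ and $w\in\mathbb R^{m+1}$, put
$$G=\int_I v(s)v(s)^{\mathsf T}\,ds,\qquad b_w(s)=v(s)^{\mathsf T}G^{-1}w .$$
The matrix $G$ is invertible, since $\xi^{\mathsf T}G\xi=\int_I(\xi\cdot v)^2>0$ for $\xi\neq0$ by (V2). It depends continuously on $(v,x)$, so $G^{-1}$ is bounded on the compact set $\mathcal V\times[-R,R]$. Hence, for $|x|\le R$,
$$\int_I b_w(s)\,v(s)\,ds=w,\qquad \sup_I|b_w|\le C_{R,\delta}\,|w|. \tag{2}$$
Thus the horizontal curve $s\mapsto\big(s,\ y+\int_x^s b_wv\big)$ runs from $(x,y)$ to $(x+\delta,y+w)$.

**Step 1: the metric.** For $|p|\le R$ and $\varepsilon>0$ we have
$$\rho_v(p,q)\le\varepsilon+C_{R,\varepsilon}|p-q|\quad\text{for all }q, \tag{3}$$
$$|p-q|\le C_R\,\rho_v(p,q)\quad\text{if }\rho_v(p,q)<R. \tag{4}$$
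For (3), use (2) with $\delta=\varepsilon/2$ to reach the $y$-coordinate of $q$, and then move along $X$ to $q$. For (4), note that a curve from $p$ of cost less than $R$ stays in $\{|x|\le2R\}$, where $|v|\le C_R$ by (V1).

So $\rho_v$ is a finite metric with the same topology and the same bounded sets as the Euclidean metric. It is a length metric, because the $\rho_v$-length of a horizontal curve is at most its cost. It is therefore complete and geodesic. By (3) and (4), there are also positive constants $c,R_0,\Lambda$ such that, for all $v\in\mathcal V$,
$$\{|p|<c\}\subset B_v(0,1)\subset B_v(0,2)\subset\{|p|<R_0\}\subset B_v(0,\Lambda). \tag{5}$$

**Step 2: rescaling.** Given $p=(x,y)$ and $r>0$, take $\tilde v$ and $A$ from (V3), and set
$$F(t,z)=(x+rt,\ y+rAz).$$
A curve is $\tilde v$-horizontal with controls $(a,b)$ exactly when its image under $F$ is $v$-horizontal with controls $(ra,rb)$. So $F$ is an isometry from $\rho_{\tilde v}$ to $\rho_v/r$. It sends $0$ to $p$ and has constant Jacobian $r^d|\det A|$. This proves item 6.

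Now apply $F$ to the inclusions (5) for $\tilde v$. Taking volumes gives (1) and the doubling property. We also get a convex set between $B_v(p,r)$ and $B_v(p,\Lambda r)$, which gives LLC. This proves item 1, and item 2 holds by definition.

**Step 3: the Poincaré inequality.** Let $u$ be $\rho_v$-Lipschitz, and let $Xu$ and $Yu$ be its derivatives along the flow lines. The function $u$ is Lipschitz on each such line, and within a slice $\{x\}\times\mathbb R^{m+1}$ the $Y$-lines are parallel. By Fubini's theorem, both derivatives exist almost everywhere. Put $|\nabla_Hu|=|Xu|+|Yu|$, so that $|\nabla_Hu|\le2\operatorname{Lip}u$. We prove item 5 in the stronger form
$$\operatorname{avg}_B|u-u_B|\le Cr\operatorname{avg}_{\Lambda B}|\nabla_Hu|,\qquad B=B_v(p,r), \tag{6}$$
after enlarging $\Lambda$.

The map $F$ of Step 2 satisfies $|\nabla_H(u\circ F)|=r\,|\nabla_Hu|\circ F$, where the left side refers to $\tilde v$. So we may assume that $B=B_v(0,1)$. Then $B\subset[-1,1]\times D$, where $D=\{|y|<R_0\}$.

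For $w\in2D$, take $b_w$ from (2) with $I=[1,2]$, and extend it by zero to $[-1,1)$. For $y\in D$ define
$$\gamma_{y,w}(s)=\Big(s,\ y+\int_{-1}^s b_wv\Big),\qquad -1\le s\le2 .$$
This curve passes through $(x,y)$ for every $x\in[-1,1]$ and ends at $(2,y+w)$. All these curves have uniformly bounded controls and lie in one bounded box $\Omega$, independent of $v$.

Suppose first that the chain rule $(u\circ\gamma_{y,w})'=(Xu+b_wYu)\circ\gamma_{y,w}$ holds almost everywhere on each curve. Then, for $|x|\le1$ and $w\in2D$,
$$\int_D|u(x,y)-u(2,y+w)|\,dy\le C\int_{-1}^2\int_D|\nabla_Hu|(\gamma_{y,w}(s))\,dy\,ds\le C\int_\Omega|\nabla_Hu| .$$
The last step holds because, for fixed $s$ and $w$, the map $y\mapsto\gamma_{y,w}(s)$ is a translation into the slice over $s$.

Integrate over $x\in[-1,1]$ and $w\in2D$. For each $y\in D$, the points $z=y+w$ cover $D$. If $\bar u$ is the mean of $u(2,\cdot)$ over $D$, we obtain
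$$\int_B|u-u_B|\le2\int_B|u-\bar u|\le C\int_B\int_D|u(p)-u(2,z)|\,dz\,dp\le C\int_\Omega|\nabla_Hu| . \tag{7}$$

For general $u$, let $u_\varepsilon=u*\eta_\varepsilon$ be a standard mollification *in $y$ only*. Then $u_\varepsilon$ is $\rho_v$-Lipschitz and $\nabla_yu_\varepsilon$ is continuous. By Fubini's theorem and dominated convergence, for almost every $x$ the identities
$$Xu_\varepsilon=(Xu)*\eta_\varepsilon,\qquad Yu_\varepsilon=(Yu)*\eta_\varepsilon$$
hold at every point of the slice over $x$. At such points $u_\varepsilon$ is classically differentiable, since $\partial_xu_\varepsilon$ exists and the other partial derivatives are continuous. Our curves are graphs over the $x$-axis, so the chain rule holds for $u_\varepsilon$ almost everywhere on each of them. Thus (7) holds for $u_\varepsilon$. Since $|\nabla_Hu_\varepsilon|\le|\nabla_Hu|*\eta_\varepsilon$ almost everywhere, letting $\varepsilon\to0$ gives (7) for $u$.

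Finally, use (3) to enlarge $\Lambda$ so that $\Omega\subset\Lambda B$. Since $\lambda(B)\asymp\lambda(\Lambda B)$, this proves (6).

**Step 4: $\pi$ is a global chart.** Let $u$ be Lipschitz. Almost every $p$ is a Lebesgue point of $Xu$ and $Yu$ with respect to $\rho_v$-balls. For such a $p$, put
$$\ell(s,t)=Xu(p)\,s+Yu(p)\,t,\qquad h=u-\ell\circ\pi .$$
Then $|\nabla_Hh|=|Xu-Xu(p)|+|Yu-Yu(p)|$. So (6) gives $\operatorname{avg}_B|h-h_B|=o(r)$ for $B=B_v(p,2r)$, as $r\to0$.

Let $L$ be a Lipschitz constant of $h$, and fix $\kappa\in(0,1)$. If $\rho_v(p,q)\le r$, then by doubling
$$|h(q)-h_B|\le L\kappa r+\operatorname{avg}_{B_v(q,\kappa r)}|h-h_B|\le L\kappa r+C_\kappa\,o(r).$$
Apply this to both $q$ and $p$, with $r=\rho_v(p,q)$. It gives $\operatorname{Lip}h(p)\le2L\kappa$, and hence $\operatorname{Lip}h(p)=0$. No other linear $\ell$ has this property, as one sees by restricting to the two flow lines through $p$. This proves item 4.

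**Step 5: compactness.** By (V1), it suffices to show that $v_j\to v$ in $\mathcal V$ implies $M_{v_j}\to M_v$.

Let $|p|,|q|\le R$. By (3), there is $L=L(R)$ with $\rho_v(p,q)<L$ for all $v\in\mathcal V$. Take a $v$-horizontal curve from $p$ to $q$ of cost less than $L$, and run its controls from $p$ with another profile $v'\in\mathcal V$. The cost and the $x$-coordinate do not change. The endpoint moves by at most $L\sup_{|x|\le R+L}|v-v'|$. Correcting the endpoint by (3) and taking the infimum over curves gives
$$\rho_{v'}(p,q)\le\rho_v(p,q)+\varepsilon+C_{R,\varepsilon}\,L\sup_{|x|\le R+L}|v-v'| .$$
The same holds with $v$ and $v'$ exchanged. Hence $\rho_{v_j}\to\rho_v$ uniformly on bounded sets. By (4), for each $R$ the balls $B_{v_j}(0,R)$ lie in one bounded set. So the identity maps realize pointed Gromov–Hausdorff convergence.

It remains to check that the normalizing constants of the measures converge. Let $S$ be the unit $\rho_v$-sphere about $0$. For $q\in S$ and $0<t<1$, let $q'$ lie at distance $t$ from $q$ on a geodesic from $q$ to $0$. Then $B_v(q',t)\subset B_v(q,2t)\setminus S$. By doubling, $S$ has no density points, so $\lambda(S)=0$. Dominated convergence now gives $\lambda(B_{v_j}(0,1))\to\lambda(B_v(0,1))$. This proves item 7. ∎

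## 3. Proof of Theorem A

Put $N=1+2+\dots+m$, so that $d+N=\frac{d(d-1)+2}{2}$. For a continuous $f:\mathbb R\to\mathbb R$ that is constant on no interval, let
$$v_f=(1,f,f^2,\dots,f^m).$$
This profile satisfies (V2), because a nonzero polynomial cannot vanish on the interval $f(I)$. If $f(x+rt)=f(x)+\sigma\tilde f(t)$ with $\sigma>0$, the binomial theorem gives
$$v_f(x+rt)=A\,v_{\tilde f}(t),\qquad A\text{ lower triangular with diagonal }1,\sigma,\dots,\sigma^m. \tag{8}$$

Let $\alpha=(Q-d)/N\in(0,1]$. Let $\mathcal C$ be the set of all $f$ with $f(0)=0$ and
$$K^{-1}|I|^\alpha\le\sup_If-\inf_If\le K|I|^\alpha\quad\text{for all intervals }I .$$
This set is compact by the Arzelà–Ascoli theorem. With $f$, it contains $\tilde f(t)=r^{-\alpha}(f(x+rt)-f(x))$. So $\mathcal V=\{v_f:f\in\mathcal C\}$ satisfies (V1)–(V3), with $\det A=r^{\alpha N}$. By (1), balls of radius $r$ have measure comparable to $r^{d+\alpha N}=r^Q$, which is item 3.

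It remains to show that $\mathcal C$ is nonempty for large $K$. If $\alpha=1$, take $f(x)=x$. If $\alpha<1$, choose an even integer $n$ with $n^{1-\alpha}\ge3$, and put
$$f(x)=\sum_{j\in\mathbb Z}n^{-j\alpha}\operatorname{dist}(n^jx,2\mathbb Z).$$
Every term vanishes at $0$. Convergence and the upper bound follow from
$$\sum_{j\in\mathbb Z} n^{-j\alpha}\min\big(1,n^j|x-x'|\big)\le C|x-x'|^\alpha,$$
which is obtained by summing two geometric series.

For the lower bound, consider an interval $[in^{-k},(i+1)n^{-k}]$ with $i,k\in\mathbb Z$. The terms with $j>k$ vanish at both endpoints. The term $j=k$ changes by exactly $n^{-k\alpha}$ in absolute value. The terms with $j<k$ change in total by at most
$$n^{-k\alpha}\sum_{l\ge1}n^{-l(1-\alpha)}\le\tfrac12n^{-k\alpha}.$$
So $f$ changes by at least $\frac12n^{-k\alpha}$. Every interval $I$ contains an interval of this form with $n^{-k}\ge|I|/(2n)$. This gives the lower bound and proves Theorem A. ∎

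## 4. Larger values of $Q$

Throughout this section $Q>d+N$.

### Quasisymmetric functions

We recall two classical constructions, going back to [BA]. Write $f[I]$ for the increment of a nondecreasing function $f$ over $I$. Let $\mathcal S_K$ be the set of continuous nondecreasing $f:\mathbb R\to\mathbb R$ such that $f(0)=0$, $f(1)=1$, and $f[I]\le Kf[J]$ whenever $I$ and $J$ are adjacent intervals of equal length.

The increment over $[j,j+1]$, for $j\in\mathbb Z$, is at most $K^{|j|}$. Each half of an interval carries at most the fraction $K/(K+1)$ of its increment. So $\mathcal S_K$ is compact by the Arzelà–Ascoli theorem.

Each $f\in\mathcal S_K$ is a homeomorphism of $\mathbb R$. Indeed, a zero increment would propagate to the whole line, and doubling an interval to either side multiplies its increment by at least $1+1/K$. Also, $\mathcal S_K$ is invariant under
$$f\mapsto\tilde f,\qquad\tilde f(t)=\frac{f(x+rt)-f(x)}{f[I]},\qquad I=[x,x+r]. \tag{9}$$

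For an example, let $0<\theta<\frac12$. Give each of $[0,3^j]$ and $[-3^j,0]$ the mass $\theta^{-j}$, for $j\in\mathbb Z$. Divide the mass of every triadic interval among its three children in the proportions $\theta,1-2\theta,\theta$. These rules are consistent and define a nonatomic measure. Let $f_\theta$ be its distribution function, with $f_\theta(0)=0$.

Adjacent triadic intervals of equal length have comparable masses. This is clear if they are siblings or meet at $0$. Otherwise both are outer children, so their mass ratio equals that of their parents, and repeating this leads to siblings. Since every interval $I$ contains a triadic interval of length at least $|I|/6$, it follows that $f_\theta\in\mathcal S_K$ for some $K$. Consequently
$$f_\theta[I]\asymp f_\theta[T]\quad\text{if $T$ is triadic, $T\cap I\ne\emptyset$ and }|T|\le|I|<3|T|. \tag{10}$$

### Proof of Theorem B

Let $\alpha=(Q-d)/N>1$. By the intermediate value theorem, choose $\theta\in(0,\frac13)$ with $\theta^2(1-2\theta)=3^{-3\alpha}$. Choose $K$ with $f_\theta\in\mathcal S_K$. By (8) and (9), the Proposition applies to $\{v_f:f\in\mathcal S_K\}$.

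Take the space given by $f_\theta$. It is doubling and satisfies items 1, 2, 4 and 5. By items 6 and 7 and the uniqueness of complete pointed Gromov–Hausdorff limits [BBI, §8.1], its weak tangents are isometric to members of $\mathcal F$. So they are homeomorphic to $\mathbb R^d$.

By (1), the ball $B((x,y),r)$ has measure comparable to $r^df_\theta[I]^N$, where $I=[x,x+r]$. For almost every $x$, each ternary digit has frequency $\frac13$. For such $x$, (10) gives $f_\theta[I]=r^{\alpha+o(1)}$ as $r\to0$. Hence $\lambda(B(p,r))=r^{Q+o(1)}$ for all $p$ in a set $Z$ of full measure.

The conclusion follows by the usual covering argument. For $0<\varepsilon<1$, write $Z$ as a countable union of bounded sets $Z_j$ on which
$$r^{Q+\varepsilon}\le\lambda(B(p,r))\le r^{Q-\varepsilon}\qquad\text{for }r<1/j .$$
By the lower bound, a $2r$-separated subset of $Z_j$ has $O(r^{-Q-\varepsilon})$ points. So $\dim_HZ\le Q+\varepsilon$. By the upper bound, for any set $E$, the outer measure of $E\cap Z_j$ is at most $C\mathcal H^{Q-\varepsilon}(E)$. So $\dim_HE\ge Q-\varepsilon$ whenever $\lambda(E)>0$. Let $\varepsilon\to0$. ∎

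### Proof of Theorem C

We use two singular functions whose irregularities cancel in $\det A$.

Let $\beta=Q-d>N$ and $k=N-1$. Since $d\ge4$, we have $m\ge2$ and $k\ge2$. The function $2\theta^{-k}+(1-2\theta)^{-k}$ equals $3^N$ at $\theta=\frac13$ and tends to infinity as $\theta\to0$. Choose $\theta\in(0,\frac13)$ where it equals $3^\beta$, and put $\theta'=3^{-\beta}\theta^{-k}$. Then $0<\theta'<\frac12$ and
$$\theta^k\theta'=(1-2\theta)^k(1-2\theta')=3^{-\beta}.$$
Therefore $f_\theta[T]^k\,f_{\theta'}[T]=|T|^\beta$ for every triadic interval $T$.

Let $\mathcal P$ be the set of pairs $(f,g)\in\mathcal S_K\times\mathcal S_K$ such that
$$\frac{f[I]^k\,g[I]}{|I|^\beta}\le K\,\frac{f[J]^k\,g[J]}{|J|^\beta}\qquad\text{for all intervals }I,J .$$
By (10), $\mathcal P$ contains $(f_\theta,f_{\theta'})$ for large $K$. It is compact, and it is invariant under applying (9) to both functions with the same $x$ and $r$. Comparison with $[0,1]$ gives $f[I]^kg[I]\asymp|I|^\beta$ on $\mathcal P$.

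For $(f,g)\in\mathcal P$, let $\Phi$ be the $(m-1)$-fold integral from $0$ of $g\circ f^{-1}$. Define
$$v=(1,\ f,\ \dots,\ f^{m-1},\ \Phi\circ f).$$
We check the hypotheses of the Proposition for the set of these profiles.

*(V1).* Inversion of increasing homeomorphisms of $\mathbb R$ is continuous for locally uniform convergence. So $v$ depends continuously on $(f,g)\in\mathcal P$.

*(V2).* The derivative $\Phi^{(m-1)}=g\circ f^{-1}$ is strictly increasing. So on no interval does $\Phi$ agree with a polynomial of degree at most $m-1$. Hence $1,s,\dots,s^{m-1},\Phi(s)$ are linearly independent on $f(I)$.

*(V3).* Let $I=[x,x+r]$, $\sigma=f[I]$ and $\tau=g[I]$. Let $\tilde\Phi$ and $\tilde v$ correspond to the pair $(\tilde f,\tilde g)$ given by (9). Then
$$g\circ f^{-1}\big(f(x)+\sigma s\big)=g(x)+\tau\,\tilde g\circ\tilde f^{-1}(s).$$
It follows that $\Phi(f(x)+\sigma s)-\sigma^{m-1}\tau\,\tilde\Phi(s)$ has constant $(m-1)$-st derivative, so it is a polynomial in $s$ of degree at most $m-1$. Substituting $s=\tilde f(t)$, and using the binomial theorem for the other coordinates, gives $v(x+rt)=A\tilde v(t)$. Here $A$ is lower triangular with diagonal
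$$1,\ \sigma,\ \dots,\ \sigma^{m-1},\ \sigma^{m-1}\tau .$$

Thus $\det A=\sigma^{N-1}\tau=f[I]^kg[I]\asymp r^\beta$. The Proposition applies, and by (1) balls of radius $r$ have measure comparable to $r^{d+\beta}=r^Q$. ∎
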